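# Small eigenvalues, character fields and approximation of holomorphic $L^2$ torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the holomorphic $L^2$ torsion of a compact Kähler surface is the limit of the normalised Ray–Singer torsions of its finite Galois coverings, provided that the characters of the deck groups satisfy a numerical condition. The condition holds for $p$-adic congruence towers of rank at least three and for alternating groups. No spectral gap is assumed, and the corresponding statement for general chain complexes is false. The proof combines a uniform square root bound for the number of very small eigenvalues with integrality on the rational blocks of the group algebra.

## §0. Introduction

Ray and Singer [RS] attached a torsion to the Dolbeault complex of a compact complex manifold. Carey, Farber and Mathai [CFM] constructed its $L^2$ analogue under a determinant class hypothesis, and calculated it for Riemann surfaces. By Lück's theorem [L1], $L^2$ Betti numbers are limits of normalised Betti numbers of finite coverings. It is natural to ask whether holomorphic $L^2$ torsion is such a limit too.

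This is an instance of the determinant approximation problem (cf. [L3]). The difficulty is that a few exponentially small eigenvalues can change the limit. Positive results are known for Laplacians of graphs [Ly], for free abelian deck groups in various forms [Le, Di], and under a uniform spectral gap [BV]. Kammeyer [Ka] has recently shown that the general conjecture is false, so a positive answer has to use some special geometry.

In this paper we give a positive answer for Kähler surfaces along a large class of sequences of coverings. For a finite group $G$ put
$$m(G)=\max_\chi\ \chi(1)\,[\mathbb Q(\chi):\mathbb Q],$$
where $\chi$ runs over the irreducible characters. Our main result (Theorem 5.3 in the text) is the following. *Let $X$ be a compact Kähler surface, and let $Y_i$ be finite Galois coverings, with groups $G_i$, approximating an infinite Galois covering $Y_\infty$. Suppose that*
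$$m(G_i)\log|G_i|=o\big(|G_i|^{1/2}\big).\tag{$*$}$$
*Then $Y_\infty$ is of determinant class, and the normalised determinant of every Dolbeault Laplacian $\square_{p,q}$ of $Y_i$ converges to the $L^2$ determinant. In particular the normalised holomorphic torsions converge to the holomorphic $L^2$ torsions.*

The geometric input (Theorem 4.1) holds for every Galois covering of degree $N$. It says that there are at most $C\sqrt N\log 2N+C\lambda^cN$ nonzero eigenvalues below $\lambda$. Under $(*)$, the very small eigenvalues then meet only a negligible proportion of the rational blocks of $\mathbb Q[G]$, and on those blocks integrality controls their product.

Several ideas are borrowed. Gromov [G] showed that $L^2$ holomorphic 1-forms wedge to zero and so give a fibration, as in the theorem of Castelnuovo and de Franchis. Foliations defined by Hilbert space valued forms appear in [Mo]. The exponent $1/2$ is the one predicted by Sarnak and Xue [SX] for first Betti numbers of congruence quotients of the 2-ball. The use of integrality comes from [L1]. We also rely on Touzet's structure theorem [T1, T2].

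We do not know whether $(*)$ can be removed. In dimension greater than two, our argument reaches only the Laplacian on 1-forms.

The paper is arranged as follows. Section 1 collects standard material. In §2 we apply the Hodge index theorem to almost holomorphic forms, and in §3 we treat spaces of such forms whose wedge products almost vanish. These results are combined in §4 to count eigenvalues. The main theorem is proved in §5, and §6 contains examples.

## §1. Preliminaries

**1.1. Coverings.** Throughout, $(X,\omega)$ is a compact connected Kähler surface, and $Y\to X$ is a connected Galois covering with finite group $G$ of order $N$. The letters $C,c$ denote positive constants which may change from line to line. They depend on data chosen on $X$, and never on $Y$.

An *approximating sequence* is a sequence of finite index normal subgroups $\pi_i\subset\pi_1(X)$ with two properties: they all contain a normal subgroup $\pi_\infty$ of infinite index, and each element outside $\pi_\infty$ lies in only finitely many $\pi_i$. We write $Y_i,Y_\infty$ for the coverings, $G_i=\pi_1(X)/\pi_i$ and $N_i=|G_i|$. Every tower gives such a sequence.

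**1.2. Determinants and torsion.** For a Laplacian $\square$ put $\Theta(t)=\operatorname{Tr}e^{-t\square}-\dim\ker\square$ and
$$\log\operatorname{Det}\square=-\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^1t^{s-1}\Theta(t)\,dt-\int_1^\infty\Theta(t)\frac{dt}t.\tag1$$
On $Y_\infty$ we use the von Neumann trace and dimension, and write $\operatorname{Det}_{(2)}$. *Determinant class* means that the last integral converges. The holomorphic torsion is
$$\log T^p=-\tfrac12\sum_q(-1)^qq\log\operatorname{Det}\square_{p,q}.$$
Its $L^2$ version $T^p_{(2)}$ is the numerical factor in Definition 4.2 of [CFM].

**1.3. Lemma** (cf. [Ly]). *Let $M'\to M$ be an $N$-sheeted covering of a closed Riemannian manifold, and let $0<\mu\le1$.*

(a) *The Laplacian on functions has at most $C\mu^{1/2}N$ eigenvalues in $(0,\mu]$.*

(b) *If $M'$ is connected, the Laplacian on any flat unitary line bundle has at most $C(1+\mu^{1/2}N)$ eigenvalues in $[0,\mu]$.*

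(c) *If $M'$ is connected and Galois, and $g$ has mean zero, then $\langle(\Delta+\mu)^{-1}g,g\rangle\le C\mu^{-1/2}\|g\|_1^2+\|g\|_2^2$.*

*Proof.* Using spanning trees, cut each component into connected pieces made of between $k$ and $Ck$ fundamental domains. Components with fewer than $k$ domains are left whole. Every piece has Poincaré constant at most $Ck^2$. Hence at most $N/k$ nonzero eigenvalues lie below $ck^{-2}$, which gives (a).

By Kato's inequality, the twisted heat trace is at most the untwisted one. The latter is at most $1+Ct^{-1/2}N$ for $t\ge1$, and (b) follows.

In (c), the kernel of the spectral projection $P_{(0,\lambda]}$ is invariant under the deck group. By (a) and elliptic estimates it is bounded by $C\lambda^{1/2}$ for $\lambda\le1$. Thus $\|P_{(0,\lambda]}g\|_2^2\le C\lambda^{1/2}\|g\|_1^2$, and we integrate. □

**1.4. Coexact 1-forms.** Let $n_k(\lambda)$ count the eigenvalues of $d^*d$ on $k$-forms on $Y$ in $(0,\lambda]$. By the Hodge decomposition and duality, $n_0$ and $n_1$ account for all nonzero eigenvalues of all the $\square_{p,q}=\frac12\Delta$.

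Let $\mathcal H(\varepsilon)$ be the span of the $(1,0)$-forms $d^*\psi$, where $\psi$ is a $(2,0)$-eigenform of $\Delta$ with eigenvalue in $(0,\varepsilon^2]$. The coexact 1-forms are $d^c\Omega^0\oplus d^*\Omega^{2,0}\oplus d^*\Omega^{0,2}$. Hence
$$n_1(\varepsilon^2)=n_0(\varepsilon^2)+2\dim\mathcal H(\varepsilon).\tag2$$
Since $(2,0)$-forms are self-dual, every $\varphi\in\mathcal H(\varepsilon)$ satisfies
$$\varphi\wedge\omega=d\psi\quad\text{for some }(2,0)\text{-form }\psi.\tag3$$

**1.5. Cochains.** Lift a triangulation of $X$ to $Y$, and define $n_k^{\rm comb}$ from the coboundary operator. Then $n_k(\lambda)\le n_k^{\rm comb}(C\lambda)$ and $n^{\rm comb}_k(\lambda)\le n_k(C\lambda)$ for $\lambda\le c$. In the same sense $n_1^{\rm comb}$ depends only on $\pi_1(X)\to G$. These facts are proved in [GS] and [L2, Chapter 2]. The constants involve only the norms of chain maps and homotopies lifted from the base, so they are independent of $Y$.

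Every compact Kähler surface deforms to a projective one [Ko]. *In §§2–3 we therefore assume that $X$ is projective.*

**1.6. The Bergman form.** Let $0<\varepsilon\le1$. Let $\mathcal H\subset\mathcal H(\varepsilon)$ be a $G$-invariant subspace of dimension $q$, with orthonormal basis $\varphi_j$ for the norm $\|\varphi\|^2=\int_Yi\varphi\wedge\bar\varphi\wedge\omega$. Evaluation defines a $(1,0)$-form $u$ on $X$ with values in the flat unitary bundle $V=Y\times_G\mathcal H^*$. Local elliptic estimates give
$$\|u\|_{C^k}\le C_k,\qquad\|du\|_{C^k}\le C_k\varepsilon.\tag4$$
The semipositive form $\theta=i\sum\varphi_j\wedge\bar\varphi_j$ descends to $X$, and $\int_X\theta\wedge\omega=q/N$. We put
$$D(\mathcal H)=\int_X\theta\wedge\theta.$$
This is a constant multiple of $\|u\wedge u\|_2^2$, where $u\wedge u$ takes values in $V\otimes V$.

There is a closed real $(1,1)$-form $\theta'$ on $X$ with
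$$\|\theta-\theta'\|_{C^0}\le C\varepsilon.\tag5$$
Indeed, subtract from $\theta$ its harmonic part and a suitable $dd^c$-exact form, so that the remainder is primitive. The remainder is then anti-self-dual and orthogonal to the harmonic forms. It is therefore controlled by its differential, which is $d\theta$.

**1.7. Theorem** (Touzet [T1, T2]). *Let $\mathcal F$ be a holomorphic foliation, possibly singular, on a projective surface $X$. Suppose that its conormal bundle is pseudoeffective, and let $P$ be the positive part of its Zariski decomposition. Then $P^2=0$.*

*Suppose that $P\ne0$. On the complement $X^\circ$ of finitely many invariant curves and points, $\mathcal F$ is given by local submersions $w$ to the unit disc $\mathbb D$, unique up to $\operatorname{Aut}\mathbb D$. The pullback of the Poincaré area form extends by zero to a closed positive current on $X$, whose class is a positive multiple of $P$. Either $\mathcal F$ is given by a morphism to a curve, or its leaves in $X^\circ$ are dense and the monodromy of $w$ is dense in $\operatorname{Aut}\mathbb D$.*

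## §2. The Hodge index theorem for almost holomorphic forms

A form on $Y$ with small differential need not be close to a closed form. The next lemma avoids this issue by using only the Laplacian on functions.

**2.1. Lemma.** *Let $0<\tau\le1$, and let $\omega'$ be a Kähler form on $X$ with $\frac\tau2\omega\le\omega'\le C\omega$. For unit vectors $\alpha,\beta\in\mathcal H(\varepsilon)$ put $T=i\alpha\wedge\bar\alpha+i\beta\wedge\bar\beta$. Then*
$$c\|\alpha\wedge\beta\|_2^2\le\frac{\big(\int_YT\wedge\omega'\big)^2}{N\int_X\omega'^2}+C\tau^{-C}\varepsilon^{1/2}.$$

*Proof.* The integral $\int_YT^2$ is a positive multiple of $\|\alpha\wedge\beta\|_2^2$, and $\|dT\|_2\le C\varepsilon$. Write $T\wedge\omega'=f\omega'^2+g\omega^2$, with $f$ constant and $g$ of mean zero. Then $\|g\|_1+\|g\|_2\le C\tau^{-C}$. Solve
$$-dd^cv\wedge\omega'+\varepsilon v\,\omega'^2=g\,\omega^2.$$
Multiply by $v$ and integrate. By Lemma 1.3(c),
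$$c\tau^2\big(\|dv\|_2^2+\varepsilon\|v\|_2^2\big)\le\int_Ygv\,\omega^2\le C\tau^{-C}\varepsilon^{-1/4}\big(\|dv\|_2^2+\varepsilon\|v\|_2^2\big)^{1/2}.$$
Hence $\|dv\|_2^2+\varepsilon\|v\|_2^2\le C\tau^{-C}\varepsilon^{-1/2}$.

The form $T'=T+dd^cv$ satisfies $T'\wedge\omega'=(f+\varepsilon v)\omega'^2$, and $\int v\,\omega'^2=0$. A primitive real $(1,1)$-form has nonpositive square, so
$$\int_YT'^2\le f^2\int_Y\omega'^2+\varepsilon^2\int_Yv^2\omega'^2.$$
The first term is the fraction in the statement, and the second is at most $C\tau^{-C}\varepsilon^{1/2}$. Finally, Stokes' theorem gives $|\int T'^2-\int T^2|\le C\|dT\|_2\|dv\|_2\le C\tau^{-C}\varepsilon^{3/4}$. □

**2.2. Proposition.** *There is $a>0$ with the following property. Let $\varepsilon\le c$ and $J\ge1$, and let $\mathcal H\subset\mathcal H(\varepsilon)$ be $G$-invariant of dimension $q\ge J\sqrt N$. Then $\mathcal H$ has a $G$-invariant subspace $\mathcal H'$ of dimension at least $(1-\frac1{2J})q$ with*
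$$D(\mathcal H')\le C\,\frac{J^2N}{q^2}\,D(\mathcal H)+C\varepsilon^a.$$

*Proof.* Put $\tau=\varepsilon^a$ and $\omega'=\theta'+\tau\omega$. By (5), $\omega'\ge\theta+\frac\tau2\omega$ and $S:=\int_X\omega'^2\le D(\mathcal H)+C\tau$.

The Hermitian form $\alpha\mapsto\int_Yi\alpha\wedge\bar\alpha\wedge\omega'$ on $\mathcal H$ is positive and $G$-invariant. Its trace is $N\int_X\theta\wedge\omega'\le NS$. Let $\mathcal H'$ be the sum of its eigenspaces with eigenvalue at most $2JNS/q$. This subspace has the required dimension. For unit vectors $\alpha,\beta\in\mathcal H'$, Lemma 2.1 gives
$$\|\alpha\wedge\beta\|_2^2\le CJ^2Nq^{-2}S+C\tau^{-C}\varepsilon^{1/2}.$$
Since $\bar\partial(\alpha\wedge\beta)$ is $O(\varepsilon)$ in every $C^k$ norm, the same bound holds pointwise.

Evaluation of $\mathcal H'$ at a point $y$ has rank at most two. So we can choose an orthonormal basis in which only two members $\alpha,\beta$ may be nonzero at $y$. The square of the Bergman form of $\mathcal H'$ at $y$ is then a constant multiple of $|\alpha\wedge\beta|^2(y)$. Integrate over $X$ and take $a$ small. □

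## §3. Spaces of forms of almost rank one

This section is devoted to the following result.

**3.1. Proposition.** *There is $c_0>0$ such that every $G$-invariant subspace $\mathcal H\subset\mathcal H(\varepsilon)$ satisfies*
$$\dim\mathcal H\le C+C\big(\varepsilon+D(\mathcal H)\big)^{c_0}N.$$

**3.2. Tame and negligible quantities.** Suppose that the proposition fails. Then there are data $Y_i,\varepsilon_i,\mathcal H_i$ with
$$q_i>i+i\rho_i^{1/i}N_i,\qquad\rho_i=\varepsilon_i+D(\mathcal H_i).$$
Since $q_i/N_i$ is bounded, $\rho_i\to0$. Fix a nonprincipal ultrafilter, and understand all statements as holding for almost all $i$. We usually drop the index $i$.

Call a sequence *tame* if it is $O(\rho^{-b})$ for every $b>0$, and *negligible* if it is $O(\rho^b)$ for some $b>0$. Thus $q\to\infty$ and $N/q$ is tame. By (4) and interpolation, $du$ and $u\wedge u$ are negligible in each $C^k$ norm, while $u$ is not negligible.

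We use two facts about tame sections with values in Hilbert spaces.

(i) A section with negligible $\bar\partial$ is locally within negligible distance of a holomorphic one. If it is negligible on an open set, then by the three circles theorem it is negligible on compact subsets of its connected domain.

(ii) Let $s$ be a holomorphic function on a ball which is not negligible on a smaller ball. If $F$ is holomorphic and $sF$ is negligible, then $F$ is negligible on smaller balls. Indeed, the mean of $\log|s|$ there is $o(\log\frac1\rho)$, and $\log|F|$ is subharmonic.

The tame sequences form a valuation ring $\mathcal O$ in the ultrapower of $\mathbb C$, and the negligible ones form its maximal ideal. Choose a maximal subfield $\kappa\subset\mathcal O$ containing $\mathbb C$. Since the ultrapower is algebraically closed, $\kappa$ is algebraically closed and maps isomorphically onto the residue field. An algebraic object over $\kappa$ is thus represented by a sequence of complex objects with tame coefficients, and nonzero elements of $\kappa$ are not negligible.

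**3.3. Lemma.** *There are line bundles $A_i$ in a fixed nef numerical class $A$, nonzero tame maps $\sigma_i:A_i\to\Omega^1_X$, and smooth tame sections $h_i$ of $A_i\otimes V_i$, such that $\bar\partial h$ and $u-\sigma h$ are negligible.*

The $A_i$ lie in one compact component of the Picard scheme. We give them metrics depending smoothly on the point of that component, all with the same curvature. This curvature is zero if $A\equiv0$.

*Proof.* Fix a sufficiently ample line bundle $L$ and a basis $s_\nu$ of $H^0(X,L)$. The Bochner–Kodaira and Hörmander estimates are independent of the flat unitary bundle $V$. They have two consequences.

First, there are holomorphic sections $\Phi_\nu$ of $\Omega^1\otimes L\otimes V$ with $\Phi_\nu-s_\nu u$ negligible.

Second, for $x\in X$ there is a uniformly bounded linear map $v\mapsto f_v$ from $(V^*\otimes L)_x$ to $H^0(X,V^*\otimes L)$ with $f_v(x)=v$. By Cauchy's estimates, the $f_v$ form a frame with uniformly bounded inverse on a ball of fixed radius about $x$. Cover $X$ by finitely many smaller balls of this kind.

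The space $W=H^0(X,\Omega^1\otimes L^2)$ is fixed and finite dimensional. Let $W_0\subset W\otimes\kappa$ be spanned by the residues of the contractions $\langle\Phi_\nu,f\rangle$, where $f$ runs over tame sections of $V^*\otimes L$. Then $W_0\neq0$, because $u$ is not negligible. Any two elements of $W_0$ wedge to zero, because $u\wedge u$ is negligible.

Thus $W_0\otimes L^{-2}$ generates a subsheaf of rank one of $\Omega^1$ over $\kappa$. Let $\sigma:A\to\Omega^1$ be its double dual. We have $W_0=\sigma W_1$, where $W_1\subset H^0(A\otimes L^2)$ has finite base locus. This defines $A_i$ and $\sigma_i$.

Choose a projection onto $W_0$ defined over $\kappa$. The complementary component of $f\mapsto\langle\Phi_\nu,f\rangle$ has negligible operator norm, as one sees by testing on unit vectors which attain the norm. Hence there are tame linear maps
$$\Psi_\nu:H^0(V^*\otimes L)\to W_1$$
such that $\langle\Phi_\nu,\cdot\rangle-\sigma\Psi_\nu$ is negligible.

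On each ball define a holomorphic section $H_\nu$ of $A\otimes L\otimes V$ by $\langle H_\nu,f_v\rangle=\Psi_\nu(f_v)$. It is tame, and $\Phi_\nu-\sigma H_\nu$ is negligible. Dividing by an $s_\nu$ which does not vanish on the ball, we get a local holomorphic section $h$ with $u-\sigma h$ negligible. By 3.2(ii) these local sections differ negligibly on overlaps. A partition of unity gives the global section $h$.

It remains to prove that $A$ is nef. By 3.2(ii), $\Psi_\nu(f)-s_\nu\langle h,f\rangle$ is negligible for tame $f$. The residues of the $\Psi_\nu(f)$ span $W_1$, which has finite base locus. So $h$ is not negligible on any fixed irreducible curve $E$. If $A\cdot E<0$, the Bochner–Kodaira inequality on the normalisation of $E$ gives $\|h\|_2\le C\|\bar\partial h\|_2$. Then $h$ is negligible on $E$, a contradiction. □

**3.4. The case $A\equiv0$.** Here $A\otimes V$ is flat unitary, so $\|\nabla h\|_2^2=2\|\bar\partial h\|_2^2$ is negligible. View $h$ as a linear map $\varphi\mapsto h_\varphi$ from $\mathcal H$ to sections of $A$ over $Y$. Then
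$$\frac1q\sum_j\big(\|\nabla h_{\varphi_j}\|_2^2+\|\varphi_j-\sigma h_{\varphi_j}\|_2^2\big)$$
is negligible, since $N/q$ is tame.

Hence there is a subspace of dimension at least $q/2$ on which $\|\nabla h_\varphi\|_2$ and $\|\varphi-\sigma h_\varphi\|_2$ are at most a negligible multiple of $\|\varphi\|$. As $\sigma$ is tame, the Laplacian of $A$ on $Y$ has at least $q/2$ eigenvalues below some negligible $\mu$. Lemma 1.3(b) gives $q\le C(1+\mu^{1/2}N)$. This contradicts $q\to\infty$ and the tameness of $N/q$.

**3.5. The case $A\not\equiv0$: a fixed foliation.** The map $\sigma_i$ defines a foliation whose conormal bundle is $A_i$ plus an effective divisor. Since $A$ is nef, the positive part $P_i$ of this bundle is numerically $A$ plus an effective $\mathbb Q$-divisor. By Theorem 1.7, $P_i^2=0$. Hence $P_i\cdot A=0$, and $P_i$ is a positive multiple of $A$ by the Hodge index theorem.

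Scale the current of Theorem 1.7 to obtain a current $T_i$ in the class $A$. Its mass is independent of $i$, and $T_i\wedge\sigma_i=0$. Since $u-\sigma h$ is negligible, so is $\int\theta_i\wedge T_i$.

Now fix one of these foliations $\mathcal F$, with current $T$. The currents $T$ and $T_i$ are cohomologous, so (5) shows that $\int\theta_i\wedge T$ is negligible. By interpolation,
$$u\wedge dw\ \text{ is negligible in each }C^k\text{ norm on compact subsets of }X^\circ.\tag6$$
The foliation in (6) no longer depends on $i$. We treat the two alternatives of Theorem 1.7 in turn.

**3.6. Fibrations.** Let $f$ be the fibration, restricted to a small coordinate disc of regular values whose fibres lie in $X^\circ$. Write $u=a\,df+u'$, with $u'$ orthogonal to $df$. By (6), $u'$ is negligible. Since $du$ is negligible, so is the derivative of $a$ along the fibres.

Write $\varphi_j=a_j\,df+\varphi'_j$ in the same way. Integrate (3) along the connected components $F'$ of the lifted fibres. A $(2,0)$-form has zero fibre integral, hence so has its differential. The term $\varphi_j'\wedge\omega$ contributes nothing, by orthogonality. Therefore
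$$\int_{F'}a_j\,\omega=0.$$

Fix a fibre $F$. The map $\varphi_j\mapsto a_j$ from $\mathcal H$ to the $L^2$ functions on the preimage of $F$ is uniformly bounded. Its image is orthogonal to the locally constant functions. Split the spectrum at $\mu$ and apply Lemma 1.3(a). After dividing by $N$, we obtain
$$\|a\|^2_{L^2(F)}\le C\mu^{1/2}+\mu^{-1}\|da\|^2_{L^2(F)}.$$
With a suitable negligible $\mu$, the right side is negligible uniformly in $F$. So $u$ is negligible on an open set, and hence everywhere by 3.2(i). This is a contradiction.

**3.7. Dense leaves.** Choose a flow box in $X^\circ$, with transverse coordinate $w$ in a disc $U\subset\mathbb D$ centred at $0$, and lift it to $Y$. By (6) and the negligibility of $du$, the form $u$ on the box is negligibly close to $a(w)\,dw$, where $a$ is holomorphic with values in $\mathcal H^*$. By 3.2(i), $a$ is not negligible on any open set.

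The same description holds in every flow box. So for each holonomy germ $\gamma\in\operatorname{Aut}\mathbb D$ from $U$ to $U$ there is $g_\gamma\in G$ with
$$a(\gamma w)\gamma'(w)=g_\gamma a(w)+\text{negligible}.\tag7$$
This holds first on a small open set, and then by 3.2(i) on compact subsets of $U\cap\gamma^{-1}U$.

Enlarge the set of these germs by repeatedly adjoining products $\gamma_1\gamma_2$ for which $w,\gamma_2w,\gamma_1\gamma_2w\in U$ for some $w$. Call the resulting set $\mathcal S$. Each fixed element of $\mathcal S$ satisfies (7).

Near the identity, the closure of $\mathcal S$ is a local Lie subgroup. Its Lie algebra is nonzero, because the orbits are dense, and it is normalised by $\mathcal S$. Since every leaf meets the box, $\mathcal S$ generates the monodromy group, which is dense. So this Lie algebra is $\mathfrak{sl}_2(\mathbb R)$, and $\mathcal S$ is dense near the identity.

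*The curve $[a(w)]$ is uniformly immersed.* Divide $a$ by its supremum over a smaller disc $U'\Subset U$, and let $a_\infty$ be the ultralimit. Finitely many $\mathcal S$-translates of any disc about $0$ cover $\overline{U'}$, so (7) shows that $a_\infty\neq0$. By (7) again, $|a_\infty|^2|dw|^2$ is invariant under $\mathcal S$. It is therefore a multiple of the Poincaré metric.

In particular $\log|a_\infty|^2$ has positive Laplacian, so $[a_\infty]$ is an immersion into projective space. By Cauchy's estimates there is a fixed $r>0$ such that, for $|w|,|w'|\le r$,
$$c|w-w'|\le\angle\big([a(w)],[a(w')]\big)\le\pi/4.\tag8$$
Moreover $a(0)$ is not negligible.

*Short words move $0$ to many points.* Choose a finite symmetric subset of $\mathcal S$ which is sufficiently dense in a small neighbourhood of the identity. The Solovay–Kitaev recursion [DN] applies, since every $Z\in\mathfrak{sl}_2(\mathbb R)$ is a bracket of two elements of size $O(|Z|^{1/2})$. It approximates each element of a smaller neighbourhood, to any accuracy $\tau$, by a word of length $C\log^C(1/\tau)$.

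A step of the recursion with current accuracy $\eta$ multiplies by a commutator of words approximating elements of size $O(\sqrt\eta)$. It therefore increases the bound on the size of initial and final subwords by $O(\sqrt\eta)$. These increments have small sum, so all such subwords move $0$ by less than $r$.

Take $\tau=\rho^b$ with $b>0$ small. We obtain at least $c/\tau$ words whose values at $0$ are $\tau$-separated. Applying (7) letter by letter gives a total error which is still negligible, and is $o(\tau|a(0)|)$ if $b$ is small enough. By (8), we find at least $c/\tau$ *distinct* elements $g\in G$ with $\angle(g[a(0)],[a(0)])\le\pi/3$.

Up to a negligible error, $a(0)$ is the functional $e\in\mathcal H^*$ which evaluates one component of a form at one point of $Y$. Local elliptic estimates give $\sum_{g\in G}|(ge)(\varphi)|^2\le C\|\varphi\|^2$. Taking $\varphi$ dual to $e$, we get
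$$\frac c\tau|e|^4\le\sum_{g\in G}|\langle ge,e\rangle|^2\le C|e|^2.$$
Thus $e$ is negligible, a contradiction. This completes the proof of Proposition 3.1. □

## §4. The number of small eigenvalues

**4.1. Theorem.** *Let $X$ be a compact Kähler surface, or a projective manifold of any dimension. There are $C,c>0$ such that every connected Galois covering of degree $N$ satisfies*
$$n_1(\lambda)\le C\sqrt N\log2N+C\lambda^cN\qquad(0<\lambda\le1).$$
*The same bound holds for $n_1^{\rm comb}$.*

*Proof.* By 1.5 and the Lefschetz hyperplane theorem, we may assume that $X$ is a projective surface. (For a curve, take its product with $\mathbb P^1$.) We may also assume that $\lambda=\varepsilon^2$ is small. By (2) and Lemma 1.3(a), it suffices to bound $q=\dim\mathcal H(\varepsilon)$.

Put $J=\lceil c_0^{-1}\log_22N\rceil$, and suppose that $q\ge KJ\sqrt N$ for a large constant $K$. Apply Proposition 2.2 $J$ times, starting from $\mathcal H_0=\mathcal H(\varepsilon)$. All the resulting spaces $\mathcal H_j$ have dimension at least $q/2$. If $K$ is large enough, they satisfy
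$$D(\mathcal H_{j+1})\le\tfrac12D(\mathcal H_j)+C\varepsilon^a.$$
Hence $D(\mathcal H_J)\le C2^{-J}+C\varepsilon^a$. Since $2^{-Jc_0}\le1/N$, Proposition 3.1 gives $q/2\le C+C\varepsilon^{ac_0}N$. □

## §5. Integrality and convergence of torsion

Let $B=\delta^*\delta$ act on the 1-cochains of $Y$. It is an integer matrix which commutes with $G$ and has uniformly bounded norm. All sums over eigenvalues below count multiplicities.

**5.1. Lemma.** *For $t\le1$, the eigenvalues of $B$ satisfy*
$$\sum_{0<\lambda\le t}|\log\lambda|\le C\,m(G)\,n_1^{\rm comb}(t).$$

*Proof.* Decompose $C^1(Y;\mathbb Q)$ by the primitive central idempotents of $\mathbb Q[G]$. The block belonging to the Galois orbit of $\chi$ has dimension $e\,\chi(1)^2[\mathbb Q(\chi):\mathbb Q]$, where $e$ is the number of edges of $X$.

The operator $B$ preserves a lattice in each block. So the product of its nonzero eigenvalues there is a positive integer. As $\|B\|\le C$, the sum of $|\log\lambda|$ over the eigenvalues $0<\lambda\le1$ of a block is at most $C$ times its dimension. This is at most $Cm(G)\chi(1)$.

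If a block contains an eigenvalue in $(0,t]$, the eigenspace is a $G$-module and so has dimension at least $\chi(1)$. The sum of $\chi(1)$ over these blocks is therefore at most $n_1^{\rm comb}(t)$. □

**5.2. Proposition.** *For $t\le c$, the eigenvalues of $B$, and those of each $\square_{p,q}$ on $Y$, satisfy*
$$\frac1N\sum_{0<\lambda\le t}|\log\lambda|\le Ct^c+C\,\frac{(m(G)+\log2N)\log2N}{\sqrt N}.\tag9$$

*Proof.* Consider $B$ first. With the exponent $c$ of Theorem 4.1, put $t_1=N^{-1/c}$. Then $n_1^{\rm comb}(t_1)\le C\sqrt N\log2N$. By Lemma 5.1, the eigenvalues in $(0,t_1]$ contribute at most $Cm(G)\sqrt N\log2N$ to the sum.

If $t>t_1$, the remaining eigenvalues contribute at most
$$n_1^{\rm comb}(t)|\log t|+\int_{t_1}^tn_1^{\rm comb}(\lambda)\frac{d\lambda}\lambda\le Ct^c|\log t|N+C\sqrt N\log^22N.$$
This proves (9) for $B$, after decreasing $c$.

By 1.5, corresponding small nonzero eigenvalues of $B$ and of $d^*d$ on 1-forms differ by a bounded factor. So (9) holds for the latter. It holds on functions by Lemma 1.3(a), and hence for every $\square_{p,q}$ by 1.4. □

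**5.3. Theorem.** *Let $X$ be a compact Kähler surface, and let $Y_i$ be an approximating sequence for $Y_\infty$ which satisfies $(*)$. Then each $\square_{p,q}$ on $Y_\infty$ is of determinant class, and*
$$\lim_{i\to\infty}\frac{\log\operatorname{Det}\square_{p,q}(Y_i)}{N_i}=\log\operatorname{Det}_{(2)}\square_{p,q}(Y_\infty).$$
*Consequently, for $p=0,1,2$,*
$$\lim_{i\to\infty}\frac{\log T^p(Y_i)}{N_i}=\log T^p_{(2)}(Y_\infty).$$

*Proof.* Fix $\square=\square_{p,q}$. Let $\mu_i$ be its eigenvalue counting measure on $Y_i$ divided by $N_i$, and let $\mu$ be its von Neumann spectral measure on $Y_\infty$.

The map $Y_\infty\to Y_i$ is injective on balls of radius $r_i\to\infty$. By finite propagation speed [CGT], the normalised heat traces converge for every $t>0$, and their error is $O(e^{-cr_i^2/t})$ for $t\le1$. In particular $\mu_i\to\mu$ weakly.

By (9) and $(*)$,
$$\lim_{t\to0}\ \limsup_{i\to\infty}\int_{(0,t]}|\log\lambda|\,d\mu_i=0.\tag{10}$$
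It follows that $\mu_i(\{0\})\to\mu(\{0\})$ and that $\int_{(0,1]}|\log\lambda|\,d\mu<\infty$. The latter is the determinant class condition.

The first term of (1), divided by $N_i$, converges by the short time estimate and the convergence of $\mu_i(\{0\})$. The normalised last integral in (1) is $\int_{(0,\infty)}E\,d\mu_i$, where
$$E(\lambda)=\int_1^\infty e^{-t\lambda}\frac{dt}t.$$
The function $E$ is continuous, is $O(|\log\lambda|)$ near $0$, and decays exponentially at infinity. So this integral converges by weak convergence, (10) and the uniform bound on heat traces. □

**5.4. Corollary.** *Let $X$ be a projective manifold of any dimension, with an approximating sequence satisfying $(*)$. Then the normalised determinants of the Hodge Laplacian on 1-forms converge to the $L^2$ determinant. Likewise, for any finite presentation of $\pi_1(X)$, the normalised determinants of the Fox Jacobian converge to its Fuglede–Kadison determinant.*

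*Proof.* By 1.5 and Theorem 4.1, the proof of (9) applies to both operators. The argument of Theorem 5.3 then applies as well. □

## §6. Examples

Let $d(G)$ be the largest degree of an irreducible character, and $\exp G$ the exponent of $G$. Then $m(G)\le d(G)\exp G$.

**6.1. Abelian and alternating groups.** For $G=(\mathbb Z/k)^r$ we have $m(G)\le k$, so $(*)$ holds as $k\to\infty$ when $r\ge3$.

The characters of $A_n$ have at most quadratic fields, and $d(A_n)\le e^{-c\sqrt n}\sqrt{n!}$ by [VK]. So $(*)$ holds for every approximating sequence with alternating deck groups.

**6.2. Proposition.** *Let $\pi_1(X)\to GL_n(\mathbb Z_p)$ be a representation, and suppose that the closure of its image has reductive Lie algebra of absolute rank $\ell\ge3$. Let $G_k$ be the image in $GL_n(\mathbb Z/p^k)$. Then this tower satisfies $(*)$, and Theorem 5.3 applies to it.*

*Proof.* Constants may now depend on the representation. Let $r$ be the dimension of the closure. Then $|G_k|\ge cp^{kr}$ and $\exp G_k\le Cp^k$.

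Choose a small open normal uniform subgroup $\exp\mathfrak u$ of the closure. By the orbit method [H, BS], the irreducible characters of $\exp\mathfrak u/\exp p^k\mathfrak u$ have degrees $[\mathfrak u:\operatorname{rad}f]^{1/2}$. Here $f:\mathfrak u\to\mathbb Z/p^k$ is linear, and $\operatorname{rad}f$ is the radical of $f([\cdot,\cdot])$.

For a lift of $f$ to $\mathbb Z_p$, this alternating form has rank at most $r-\ell$. Hence $d(G_k)\le Cp^{k(r-\ell)/2}$, and
$$d(G_k)\exp G_k\le Cp^{-k(\ell-2)/2}\,|G_k|^{1/2}.\qquad\square$$

The proposition applies for almost all $p$ to any representation over $\mathbb Q$ whose Zariski closure is semisimple of rank at least three. One example is the monodromy of a family of curves of genus $g\ge3$, when it is Zariski dense in $Sp_{2g}$. Representations over number fields are covered by restriction of scalars.

**6.3. Corollary.** *Let $X$ be a compact Kähler surface with residually finite fundamental group. Suppose that $b_1(X)\ge3$, or that $\pi_1(X)$ has a representation as in Proposition 6.2. Then the holomorphic $L^2$ torsion of the universal covering is the limit of the normalised Ray–Singer torsions along some tower with trivial intersection.*

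*Proof.* Take any tower with trivial intersection, with groups $H_i$. Take also a tower with groups $G_k$, equal to $(\mathbb Z/2^k)^3$ or as in Proposition 6.2. Let $Q$ be the image of $\pi_1(X)$ in $H_i\times G_k$. Then
$$|G_k|\le|Q|\le|H_i||G_k|,\qquad m(Q)\le|H_i|^2\,d(G_k)\exp G_k.$$
If $k=k(i)$ grows fast enough, these groups satisfy $(*)$. □

**6.4. Remark.** Condition $(*)$ alone does not imply convergence of determinants. Take Kammeyer's counterexample [Ka], multiply its group by $\mathbb Z^3$, and multiply the $i$-th subgroup of its chain by $(k_i\mathbb Z)^3$. The normalised determinants do not change, while $(*)$ holds if $k_i$ grows fast enough. The Kähler hypothesis enters through Theorem 4.1.

## References

[BS] M. Boyarchenko, M. Sabitova, *The orbit method for profinite groups and a $p$-adic analogue of Brown's theorem*, Israel J. Math. 165 (2008).

[BV] N. Bergeron, A. Venkatesh, *The asymptotic growth of torsion homology for arithmetic groups*, J. Inst. Math. Jussieu 12 (2013).

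[CFM] A. L. Carey, M. Farber, V. Mathai, *Correspondences, von Neumann algebras and holomorphic $L^2$ torsion*, arXiv:dg-ga/9703004.

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).

[Di] V. Dimitrov, *Convergence to the Mahler measure and the distribution of periodic points for algebraic $\mathbb Z^d$-actions*, preprint (2016).

[DN] C. Dawson, M. Nielsen, *The Solovay–Kitaev algorithm*, Quantum Inf. Comput. 6 (2006).

[G] M. Gromov, *Sur le groupe fondamental d'une variété kählérienne*, C. R. Acad. Sci. Paris 308 (1989).

[GS] M. Gromov, M. Shubin, *Von Neumann spectra near zero*, Geom. Funct. Anal. 1 (1991).

[H] R. Howe, *Kirillov theory for compact $p$-adic groups*, Pacific J. Math. 73 (1977).

[Ka] H. Kammeyer, *A counterexample to the determinant approximation conjecture*, arXiv:2609.15567.

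[Ko] K. Kodaira, *On the structure of compact complex analytic surfaces, I*, Amer. J. Math. 86 (1964).

[Le] T. Lê, *Homology torsion growth and Mahler measure*, Comment. Math. Helv. 89 (2014).

[L1] W. Lück, *Approximating $L^2$-invariants by their finite-dimensional analogues*, Geom. Funct. Anal. 4 (1994).

[L2] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory*, Springer, 2002.

[L3] W. Lück, *Approximating $L^2$-invariants by their classical counterparts*, EMS Surv. Math. Sci. 3 (2016).

[Ly] R. Lyons, *Asymptotic enumeration of spanning trees*, Combin. Probab. Comput. 14 (2005).

[Mo] N. Mok, *Harmonic forms with values in locally constant Hilbert bundles*, J. Fourier Anal. Appl., special issue (1995).

[RS] D. B. Ray, I. M. Singer, *Analytic torsion for complex manifolds*, Ann. of Math. 98 (1973).

[SX] P. Sarnak, X. Xue, *Bounds for multiplicities of automorphic representations*, Duke Math. J. 64 (1991).

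[T1] F. Touzet, *Uniformisation de l'espace des feuilles de certains feuilletages de codimension un*, Bull. Braz. Math. Soc. 44 (2013).

[T2] F. Touzet, *On the structure of codimension 1 foliations with pseudoeffective conormal bundle*, in: Foliation Theory in Algebraic Geometry, Springer, 2016.

[VK] A. Vershik, S. Kerov, *Asymptotics of the largest and the typical dimensions of irreducible representations of a symmetric group*, Funct. Anal. Appl. 19 (1985).
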